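\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tb}[1]{\mathtt{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\q}{\mathtt q}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\rec}[2]{\tb{letrec}\ #1\ \tb{in}\ #2}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Recursion Under Quantum Control:\\ Adequacy, Full Abstraction and Exact Universality}
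\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barsse, P\'echoux and Perdrix proved adequacy and full abstraction for a language with quantum control and measurement whose only recursion is a measured while loop. We extend both theorems to arbitrary mutually recursive procedures. Calls may occur any number of times inside the branches of a quantum conditional, and no guardedness or termination hypothesis is imposed. Operationally, we add the amplitudes of all finite paths that leave the same measurement record, and we prove that these sums always converge. Denotationally, we keep the domain of coherent quantum operations and construct fixed points by combining complex analysis with domain theory. Approximate universality then becomes an exact characterization: programs over the gates $H$ and $T$ define precisely the coherent quantum operations with algebraic entries. Their observational equivalence is decidable.
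\end{abstract}

\section{Introduction}

\subsection{Context and Motivations}

A quantum conditional, written $\tb{qcase}$, runs two branches in superposition. Barsse, P\'echoux and Perdrix~\cite{bpp} designed a language in which the branches may measure, discard and loop. They interpret a program as a \emph{coherent quantum operation} $(\C,F)$, where $\C$ is a quantum operation and the \emph{transformation matrix} $F$ governs interference with other branches. They show that this interpretation is universal, adequate and fully abstract.

Their loops measure the guard at every round. The decision to recur is therefore never taken coherently, and there are no recursive procedures like those of QPL~\cite{selinger}. For instance, the language has no counterpart of the declaration
\begin{equation}\label{eq:ex}
X\ \Leftarrow\ \tb{new}\ \q;\ \q{*}{=}H;\ \tb{qcase}\ \q\ (\tb{skip},\ X;X);\ \q{*}{=}H;\ \tb{discard}\ \q .
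\end{equation}
Neither semantics extends to it in the usual way. The big-step rule for $\tb{qcase}$ needs a derivation for each branch, so~\eqref{eq:ex} has no finite derivation. The L\"owner order never relates operations with different transformation matrices (Remark~\ref{rem:order}), so a least fixed point cannot determine $F$.

The tension between quantum control and recursion was identified by B\u adescu and Panangaden~\cite{bp}. The absence of a framework for quantum-controlled recursion with measurement is noted in~\cite{bpp}, and the problem is still listed as open in the recent study~\cite{dsk}.

\subsection{Contributions}

We add unrestricted recursive procedures to the language of~\cite{bpp} and extend both of its semantics conservatively. We obtain the following results.
\begin{itemize}
\item \emph{Exact universality} (Theorem~\ref{thm:univ}). A coherent quantum operation is definable with the gates $H$ and $T$ if and only if its entries are algebraic. For this gate set, \cite{bpp} gives approximations.
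\item \emph{Adequacy} (Theorem~\ref{thm:adeq}). The path sums of every program converge, and they form a Kraus decomposition of its denotation.
\item \emph{Full abstraction} (Theorem~\ref{thm:fa}). Observational equivalence is equality of denotations. Contexts may place the hole inside a recursive body and bind the procedures that it calls. For algebraic gates the equivalence is decidable (Corollary~\ref{cor:dec}).
\end{itemize}

\subsection{Overview}

The transformation matrices of a system of procedures must solve a polynomial equation $F=\Phi(F)$, where $\Phi$ sends contractions to contractions. Weighting each call by a variable $z$ turns the sum over paths into the power series $f$ with $f=\Phi(zf)$. This series is algebraic and bounded on the unit disc. We deduce that its coefficients are summable, which gives a solution $F=f(1)$. Once $F$ is fixed, $\tb{qcase}$ is monotone in the remaining component $\C$, and a least fixed point is available.

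For universality, we show that $f(1)$ equals any attracting solution of $F=\Phi(F)$ among contractions. We then realize every algebraic phase as a coordinate of such a solution.

\subsection{Related Work}

Quantum recursion without measurement is treated in~\cite{ying,adp} using infinite-dimensional spaces. The higher-order language of~\cite{bpp2} has a recursive extension whose controllable terms contain neither measurement nor duplicable variables. Hirata and Tsukada~\cite{ht} prove full abstraction for a linear language with quantum-controlled channels and a divergence constant.

The closest precedent for our path sums is the coherent loop of Bartha~\cite{bartha} and Andr\'es-Mart\'inez~\cite{am}, recently studied by Kadu and Sabry~\cite{ks}. It sums the exit amplitudes of a linear feedback system. Our equations are nonlinear and our procedures may measure. Magnot~\cite{magnot} weights executions by their length under classical control, where all terms are positive.

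Algebraic generating functions for recursive systems go back to Chomsky and Sch\"utzenberger (see~\cite{fs}), and damping a map to locate a fixed point is a classical device. Our use of the theory of the reals follows work on probabilistic recursion~\cite{ey}. Lemma~\ref{lem:G} is inspired by gearbox circuits~\cite{wk,wr}. Catalytic embeddings~\cite{cat} also enlarge the field over which synthesis is exact, but they require resource states.

Sections~\ref{sec:lang}--\ref{sec:den} define the language and its semantics. Sections~\ref{sec:univ}--\ref{sec:fa} prove the three main results, and Section~\ref{sec:design} examines the design.

\section{A Programming Language for Recursion Under Quantum Control}\label{sec:lang}

\subsection{Syntax}

Environments $\Gamma,\Delta,\Sigma$ are finite sets of qubit variables, and a comma denotes disjoint union. Each procedure name $X$ comes with an input environment $\Gamma_X$ and an output environment $\Delta_X$. Statements are given by
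\begin{align*}
S::={}&\tb{skip}\mid\tb{new}\ \q\mid\tb{discard}\ \q\mid\q{*}{=}U\mid S_0;S_1\mid\tb{meas}\ \q\ (S_0,S_1)\\
\mid{}&\tb{while}\ \q\ \tb{do}\ S\mid\tb{qcase}\ \q\ (S_0,S_1)\mid X\mid\rec DS .
\end{align*}
Here $U$ is a one-qubit unitary, and $D=(X\Leftarrow S_X)_{X\in\Theta}$ is a finite family of declarations. Only the last two forms, \emph{calls} and \emph{blocks}, are new. An \emph{$HT$-statement} uses only the Hadamard gate $H$ and $T=\diag(1,\omega)$, where $\omega=e^{i\pi/4}$.

The set $\Var(S)$ of qubit variables of $S$ is extended by $\Var(X)=\Gamma_X\cup\Delta_X$ and $\Var(\rec DS)=\Var(S)$. Thus the other variables of a body are private to each call. Arguments can be passed with the renaming statement of~\cite{bpp}.

\subsection{Well-Formedness}

Judgments have the form $\Theta\mid\Gamma\vdash S\triangleright\Delta$, where $\Theta$ lists the visible procedures. We call $\Gamma\triangleright\Delta$ the type of $S$. The rules of~\cite{bpp} are kept, with $\Theta$ unchanged:
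\begin{itemize}
\item $\tb{new}\ \q$ adds $\q$ to the environment, $\tb{discard}\ \q$ removes it, and $\tb{skip}$ and gates on existing qubits preserve it;
\item sequences compose, and both branches of a $\tb{meas}$ have its type $\q,\Gamma\triangleright\Delta$;
\item a loop and its body have type $\q,\Gamma\triangleright\q,\Gamma$;
\item a $\tb{qcase}$ has type $\q,\Gamma\triangleright\q,\Delta$ if both branches have type $\Gamma\triangleright\Delta$ and $\q\notin\Var(S_0)\cup\Var(S_1)$.
\end{itemize}
We add two rules:
\[
\frac{X\in\Theta}{\Theta\mid\Gamma_X,\Sigma\vdash X\triangleright\Delta_X,\Sigma}
\qquad
\frac{\Theta'\mid\Gamma_X\vdash S_X\triangleright\Delta_X\ \ (X\in\Theta')\qquad\Theta'\mid\Gamma\vdash S\triangleright\Delta}
{\Theta\mid\Gamma\vdash\rec{(X\Leftarrow S_X)_{X\in\Theta'}}S\triangleright\Delta}.
\]
Statements are always taken with a judgment. A \emph{program} is a statement with $\Theta=\emptyset$.

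Blocks may be nested, but each calls only its own procedures. This excludes no pattern of recursion. Since bodies capture no qubit variables, a declaration that needs the procedures of an enclosing block can be placed in that block. Proposition~\ref{prop:open} explains the convention.

\section{Operational Semantics}

\subsection{Records and Paths}

A \emph{record} is a finite set of binary words. It lists the positions in an execution at which the outcome $1$ was observed. The empty record plays the role of the default transition of~\cite{bpp}. We write $\epsilon$ for the empty word and $kr=\{kw:w\in r\}$. The \emph{height} of $r$ is $0$ if $r=\emptyset$, and otherwise is one more than the length of its longest word.

Put $P_k=\ket k\bra k_\q$, and let $z$ be a formal variable. Relative to declarations $D$, a \emph{path} is a finite derivation of $S\Downarrow_rK$ by the rules below. Its amplitude $K$ is a matrix multiplied by $z^n$, where $n$ is the number of calls.
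\begin{gather*}
\tb{skip}\Downarrow_\emptyset I\qquad
\tb{new}\ \q\Downarrow_\emptyset\ket0_\q\qquad
\q{*}{=}U\Downarrow_\emptyset U_\q\\[1ex]
\tb{discard}\ \q\Downarrow_\emptyset\bra0_\q\qquad
\tb{discard}\ \q\Downarrow_{\{\epsilon\}}\bra1_\q\qquad
\frac{S_0\Downarrow_rK\quad S_1\Downarrow_sL}{S_0;S_1\Downarrow_{0r\cup1s}LK}\\[1ex]
\frac{S_0\Downarrow_rK}{\tb{meas}\ \q\ (S_0,S_1)\Downarrow_{0r}KP_0}\qquad
\frac{S_1\Downarrow_rK}{\tb{meas}\ \q\ (S_0,S_1)\Downarrow_{\{\epsilon\}\cup1r}KP_1}\\[1ex]
\frac{\tb{meas}\ \q\ (\tb{skip},\ S;\tb{while}\ \q\ \tb{do}\ S)\Downarrow_rK}{\tb{while}\ \q\ \tb{do}\ S\Downarrow_rK}\qquad
\frac{S_k\Downarrow_rK}{\tb{qcase}\ \q\ (S_0,S_1)\Downarrow_{kr}P_k\otimes K}\\[1ex]
\frac{S_X\Downarrow_rK}{X\Downarrow_{0r}zK\otimes I}\qquad\qquad
\rec{D'}S\Downarrow_rK^{D'}_S(r;1)\quad\text{(R)}
\end{gather*}
The \emph{path sum} $K^D_S(r;z)$ is the sum of the amplitudes of all paths of $S$ with record $r$, relative to $D$. There are finitely many paths with given $r$ and $n$. This follows by induction on $n+|r|$ and then on $S$, because a call uses one unit of $n$ and a loop iteration uses one element of $r$. Hence $K^D_S(r;z)$ is a formal power series.

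Rule~(R) evaluates such a series at $z=1$, so the definition proceeds by induction on the nesting depth of blocks. In the same induction, Theorem~\ref{thm:adeq} shows that the coefficients are always absolutely summable.

\subsection{Probabilistic Transition System}

For a program $S$ the path sums do not involve $z$, and we write them $K_S(r)$. Each record gives one transition
\[
[S,\ket\psi]\xrightarrow{\nu}K_S(r)\ket\psi,
\]
with $\nu=1$ if $r=\emptyset$ and $\nu=0$ otherwise. The \emph{probability of termination} on a unit vector $\ket\psi$ is $\sum_r\|K_S(r)\ket\psi\|^2$. Thus two paths interfere exactly when they leave the same record.

It is convenient to summarize the rules by equations. Let $\kappa=(\kappa_X(r))_{X,r}$ be a family of matrices of the types of the procedures, with complex or power series entries. Define $E_S(r)=E^\kappa_S(r)$ to be $K_S(r)$ for blocks and for the four atomic statements, and set
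\begin{equation}\label{eq:E}
\begin{aligned}
E_X(0r)&=\kappa_X(r)\otimes I,& E_{S_0;S_1}(0r\cup1s)&=E_{S_1}(s)E_{S_0}(r),\\
E_{\tb{meas}}(0r)&=E_{S_0}(r)P_0,& E_{\tb{meas}}(\{\epsilon\}\cup1r)&=E_{S_1}(r)P_1,\\
E_{\tb{qcase}}(\emptyset)&=\textstyle\sum_kP_k\otimes E_{S_k}(\emptyset),& E_{\tb{qcase}}(kr)&=P_k\otimes E_{S_k}(r)\quad(r\ne\emptyset).
\end{aligned}
\end{equation}
For a loop with body $S$, set
\[
E_{\tb{while}}(\langle r_1,\dots,r_m\rangle)=P_0E_S(r_m)P_1\cdots E_S(r_1)P_1,
\]
where lists are encoded injectively by $\langle\rangle=\emptyset$ and $\langle r_1,\dots,r_m\rangle=\{\epsilon\}\cup10r_1\cup11\langle r_2,\dots,r_m\rangle$. All remaining records are sent to $0$.

Without calls and blocks, these equations give the transitions of~\cite{bpp}, apart from non-default transitions to the zero vector. In particular, the last line of~\eqref{eq:E} lists the outputs of their $\tb{qcase}$ rule when at least one branch takes its default transition. All its other outputs vanish.

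Write $\kappa\preceq\kappa'$ if the two families agree at $\emptyset$ and every member of $\kappa$ is either zero or the corresponding member of $\kappa'$.

\begin{lem}\label{lem:E}
\begin{enumerate}
\item[(a)] $E^\kappa_S(r)$ is a polynomial in the entries of finitely many $\kappa_X(s)$, where each $s$ is empty or has smaller height than $r$.
\item[(b)] If $\kappa\preceq\kappa'$, then $E^\kappa_S\preceq E^{\kappa'}_S$.
\item[(c)] If $\kappa_X(r)=zK^D_{S_X}(r;z)$ for all $X,r$, then $K^D_S(r;z)=E_S^\kappa(r)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $S$. For (a), each equation passes to empty records or to records of smaller height. For (b), the value at $\emptyset$ uses only values at $\emptyset$, and every other value is a single product. For (c), group the paths by their last rule, and group those of a loop by their number of iterations.
\end{proof}

\section{Denotational Semantics}\label{sec:den}

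\subsection{Coherent Quantum Operations}

Write $\C\le\C'$ if $\C'-\C$ is completely positive. A \emph{coherent quantum operation} is a pair $(\C,F)$ such that $\C$ is trace non-increasing and $F(\cdot)F^\dagger\le\C$. This agrees with the definition in~\cite{bpp}, which asks that the vacuum extension be a quantum operation. Indeed, after zero rows and columns are deleted, the Choi matrix of that extension is
\[
\begin{pmatrix}J(\C)&\operatorname{vec}F\\(\operatorname{vec}F)^\dagger&1\end{pmatrix},
\]
where $J$ denotes the Choi matrix, and its Schur complement is $J(\C-F(\cdot)F^\dagger)$. The matrix $F$ is always a contraction. Conversely, every contraction gives a coherent quantum operation $\widehat F=(F(\cdot)F^\dagger,F)$.

\begin{rem}\label{rem:order}
The difference of two such Choi matrices has a zero corner. It is therefore positive exactly when $F=F'$ and $\C\le\C'$. So the L\"owner order has no least element, contrary to a statement in~\cite[\S4.2]{bpp}. Instead, each fibre over a fixed $F$ has the least element $\widehat F$. The loop semantics of~\cite{bpp} is unaffected, since its iterates form a chain in the fibre over $P_0$ from the first step on.
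\end{rem}

A \emph{valuation} $\eta$ assigns to each $X\in\Theta$ a coherent quantum operation $\eta_X$ of type $\Gamma_X\triangleright\Delta_X$. We define $\sem S\eta$ by induction. A call to $X$ denotes $\eta_X$ tensored with the identity. The old constructs keep their meaning. Thus $\tb{skip}$, $\tb{new}\ \q$ and $\q{*}{=}U$ denote $\widehat A$ for $A=I,\ket0_\q,U_\q$ respectively, $\tb{discard}\ \q$ denotes $(\mathrm{Tr}_\q,\bra0_\q)$, and sequences compose componentwise. If the branches denote $(\C_k,F_k)$ and the loop body denotes $(\C,F)$, then, with $\PP_k=P_k(\cdot)P_k$,
\begin{align*}
\sem{\tb{meas}}\eta&=(\C_0\PP_0+\C_1\PP_1,\ F_0P_0),\qquad
\sem{\tb{while}}\eta=\Bigl(\sum_{m\ge0}\PP_0(\C\PP_1)^m,\ P_0\Bigr),\\
\sem{\tb{qcase}}\eta&=\left(\begin{pmatrix}\rho_{00}&\rho_{01}\\\rho_{10}&\rho_{11}\end{pmatrix}\mapsto
\begin{pmatrix}\C_0(\rho_{00})&F_0\rho_{01}F_1^\dagger\\F_1\rho_{10}F_0^\dagger&\C_1(\rho_{11})\end{pmatrix},\
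\begin{pmatrix}F_0&0\\0&F_1\end{pmatrix}\right).
\end{align*}
These are coherent quantum operations~\cite[\S4]{bpp}. It remains to interpret blocks.

\subsection{Fixed Points of Contractive Polynomials}

Call a fixed point $x$ of a polynomial map $\Phi$ \emph{attracting} if the derivative $\Phi'(x)$ has operator norm less than $1$ for some norm on the underlying space.

\begin{thm}[Summability]\label{thm:sum}
Let $V$ be a finite-dimensional complex normed space with closed unit ball $B$. Let $\Phi:V\to V$ be a polynomial map with $\Phi(B)\subseteq B$, and let $f(z)=\sum_nf_nz^n$ be the unique formal power series with $f(z)=\Phi(zf(z))$.
\begin{enumerate}
\item[(a)] For $|z|<1$ the series converges, and the iterates of $x\mapsto\Phi(zx)$ converge to $f(z)$ from every point of $B$. In particular, $f(z)$ is the only fixed point of this map in $B$.
\item[(b)] $\sum_n\|f_n\|<\infty$. Hence $\fix\Phi:=f(1)$ is a fixed point of $\Phi$ in $B$.
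\item[(c)] If $\Phi$ has an attracting fixed point $x\in B$, then $\fix\Phi=x$.
\end{enumerate}
\end{thm}
\begin{proof}
The equation determines each coefficient from the preceding ones, so $f$ exists and is unique.

(a) Take $g_0\in B$ and put $g_{m+1}(z)=\Phi(zg_m(z))$. By induction, the polynomial $g_m$ maps the closed unit disc into $B$, and $g_m\equiv f\pmod{z^m}$. By Cauchy's estimates, all coefficients of $g_m$, and hence of $f$, have norm at most $1$. So $\|g_m(z)-f(z)\|\le2|z|^m/(1-|z|)$ for $|z|<1$.

(b) We first show that the coordinates of $f$ are algebraic over $\mathbb C(z)$. Let $\partial$ be a derivation of the field they generate over $\mathbb C(z)$, vanishing on $\mathbb C(z)$. Then $(I-z\Phi'(zf))\,\partial f=0$. The determinant of this matrix is a power series with constant term $1$, so $\partial=0$. In characteristic zero, a finitely generated extension with no nonzero derivation is algebraic~\cite[VIII, \S5]{lang}.

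Let $g=\sum_na_nz^n$ be a coordinate of $f$, and let $|\zeta|=1$. By the Newton--Puiseux theorem~\cite[VII.7]{fs}, on the part of the open disc near $\zeta$ the function $g$ is a convergent Laurent series in $(1-z/\zeta)^{1/N}$ for some $N$, with finitely many negative powers. By (a), $g$ is bounded, so there are no negative powers. Thus $g'(z)=O(|z-\zeta|^{1/N-1})$ there.

Finitely many such neighbourhoods cover the circle, and $|\rho e^{i\theta}-\zeta|\ge\frac12|e^{i\theta}-\zeta|$ for $0\le\rho\le1$. It follows that
\[
\|g'\|_{H^1}:=\sup_{\rho<1}\frac1{2\pi}\int_0^{2\pi}|g'(\rho e^{i\theta})|\,d\theta<\infty .
\]
Hardy's inequality~\cite[\S3.6]{duren} states that $\sum_n|b_n|/(n+1)\le\pi\|\sum_nb_nz^n\|_{H^1}$. Applied to $g'$, it gives $\sum_{n\ge1}|a_n|<\infty$. The last claim of (b) follows by letting $z\uparrow1$.

(c) Choose a norm $|\cdot|$ and $\theta<1$ such that $|\Phi(v)-x|\le\theta|v-x|$ for $v$ near $x$. For $0<z<1$ we have $|zv-x|\le|v-x|+(1-z)|x|$. So for every small $\rho>0$ and all $z$ close enough to $1$, the map $v\mapsto\Phi(zv)$ preserves the ball $|v-x|\le\rho$. Iterating from $x$ and using (a) gives $|f(z)-x|\le\rho$. Let $z\uparrow1$ and then $\rho\downarrow0$.
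\end{proof}

\subsection{Interpretation of Programs}

Let $D=(X\Leftarrow S_X)_{X\in\Theta}$, and suppose that the blocks inside the bodies have been interpreted. They act as constants. By the clauses above, the transformation matrix of $\sem S\eta$ is a polynomial $\Phi_S(F)$ in the tuple $F$ of transformation matrices of $\eta$. No complex conjugates occur in it.

Taking $\eta=(\widehat{F_X})_X$ shows that $\Phi_D=(\Phi_{S_X})_X$ preserves the unit ball of the norm $\max_X\|F_X\|$. We may therefore put $F^D=\fix\Phi_D$.

The map $\eta\mapsto(\sem{S_X}\eta)_X$ preserves the set of valuations with transformation matrices $F^D$. On this set, the off-diagonal terms of every $\tb{qcase}$ are constant. All other clauses use only compositions, tensor products and countable sums of completely positive maps. The map is thus monotone and preserves limits of increasing sequences. Consequently,
\begin{equation}\label{eq:chain}
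\eta^0_X=\widehat{F^D_X},\qquad\eta_X^{m+1}=\sem{S_X}\eta^m
\end{equation}
is a bounded increasing sequence, and its limit $\eta^D$ is the least fixed point with transformation matrices $F^D$.

\begin{defi}
$\sem{\rec DS}\eta=\sem S\eta^D$.
\end{defi}

The semantics is compositional, since $\eta^D$ depends only on the functions $\sem{S_X}$. It satisfies the recursion equations $\eta^D_X=\sem{S_X}\eta^D$. It also has the \emph{frame property}: adding variables outside $\Var(S)$ to the environment tensors both components of $\sem S\eta$ with the identity. This follows by induction on $S$, as $\eta^D$ does not depend on the caller's environment.

\begin{exa}
For~\eqref{eq:ex} we have $\Phi_D(x)=(1+x^2)/2$ and $f(z)=(1-\sqrt{1-z^2})/z^2$. So $X$ denotes $(1,1)$, as $\tb{skip}$ does. If a phase $-1$ is inserted in the second branch, then $\Phi_D(x)=(1-x^2)/2$, while the first component still solves $p=(1+p^2)/2$. The denotation becomes $(1,\sqrt2-1)$.
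\end{exa}

\begin{lem}\label{lem:def}
From $S$ one can compute a parameter-free first-order formula over $(\mathbb R,+,\times,<)$ that defines $\sem S\eta$ as a function of $\eta$ and of the gates in $S$.
\end{lem}
\begin{proof}
Represent matrices by their real and imaginary parts, and use induction on $S$. Complete positivity is first-order. The first component of a loop is the least completely positive solution of $\mathcal W=\PP_0+\mathcal W\C\PP_1$. By Theorem~\ref{thm:sum}, $F^D$ is the limit as $z\uparrow1$ of the unique solution of $F=\Phi_D(zF)$ in the unit ball. Then $\eta^D$ is the least fixed point over $F^D$. These descriptions are first-order, and all other clauses are polynomial.
\end{proof}

We will use Tarski's theorem~\cite{bpr}: the first-order theory of the real field is decidable, and the real algebraic numbers form an elementary substructure. In particular, a nonempty set defined with algebraic parameters contains an algebraic point.

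\section{Universality}\label{sec:univ}

Call $(\C,F)$ \emph{algebraic} if all entries of $J(\C)$ and $F$ are algebraic numbers.

\begin{thm}[Exact universality]\label{thm:univ}
A coherent quantum operation of any type $\Gamma\triangleright\Delta$ is the denotation of an $HT$-program if and only if it is algebraic.
\end{thm}

Blocks are essential here. Without them, all Kraus operators $K_S(r)$ have entries in $\mathbb Q(\omega)$, so the gate $\diag(1,e^{2\pi i/3})$ cannot be obtained even as a channel.

The main step is to construct phases. A \emph{scalar} statement has type $\emptyset\triangleright\emptyset$. It denotes a pair $(p,x)$ with $|x|^2\le p\le1$, and we call $x$ its \emph{value}. If $|x|=1$, the value determines the denotation. A phase is \emph{definable} if it is the value of a scalar $HT$-program.

Definable phases are closed under products, and under conjugation by replacing $T$ with $T^7$. They include $\omega=\bra0NTN\ket0$, where $N=HT^4H$. Nested $\tb{qcase}$ statements with scalar branches give any diagonal transformation matrix whose entries are products of available values. If $A$ is a product of such matrices and Hadamard gates, we obtain the value $\bra0A\ket0$ by allocating a fresh register, applying $A$ and discarding the register.

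For real $t$, put $\chi(t)=(1+it)/(1-it)$. For a trigonometric polynomial $h(x)=\sum_{k=0}^n(a_k\re x^k+b_k\im x^k)$ on the unit circle, with $b_0=0$, put $\|h\|_1=\sum_k(|a_k|+|b_k|)$. The next two lemmas provide bodies for the operations $x\mapsto\chi(h(x))$ and $\chi(t)\mapsto\chi(\delta t)$.

\begin{lem}\label{lem:G}
Let $h$ have degree at most $n$, dyadic rational coefficients and $\|h\|_1\le1$. There is a scalar $HT$-statement, calling scalar procedures with values $x,x',y$, whose value $G_h(x,x',y)$ has the following property. At every point with $|x|=1$, $x'=\bar x$ and $y=\chi(h(x))$,
\[
G_h=y,\qquad|\partial_yG_h|\le\tfrac12,\qquad|\partial_xG_h|+|\partial_{x'}G_h|\le4n .
\]
\end{lem}
\begin{proof}
Write $h(x)=2^{-m}\sum_{j<2^m}\re(u_jx^{k_j})$ with $u_j\in\{\pm1,\pm i\}$ and $0\le k_j\le n$, padding with terms $\re i=0$. On $1+m$ qubits, let $\Lambda$ be diagonal with entry $1$ at $\ket{0,j}$ and $u_jx^{k_j}$ at $\ket{1,j}$. Define $\Lambda'$ in the same way from $\bar u_j$ and $x'$. Put
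\[
A=(H\otimes I)\Lambda H^{\otimes(m+1)},\qquad A'=H^{\otimes(m+1)}\Lambda'(H\otimes I),\qquad R=A'(\diag(\omega,\bar\omega)\otimes I)A,
\]
and let $G_h=\bra0R\diag(1,-y,\dots,-y)R\ket0$.

Suppose that $|x|=1$ and $x'=\bar x$. Then $A$ is unitary and $A'=A^\dagger$. So $R=(I+iM)/\sqrt2$, where $M=A^\dagger(\diag(1,-1)\otimes I)A$ satisfies $M^2=I$ and $\bra0M\ket0=h(x)$. Since $R^2=iM$,
\[
G_h=(1+y)\bra0R\ket0^2-y\bra0R^2\ket0=\tfrac12(1+ih(x))^2+\tfrac12(1-h(x)^2)\,y .
\]
This gives the first two claims. For the third, each of $x$ and $x'$ occurs in two diagonal factors of $G_h$. Their derivatives have norm at most $n$, and all factors are unitary at the point considered.
\end{proof}

\begin{lem}\label{lem:N}
Let $\delta>0$ and $a=(1-\delta)/(1+\delta)$, and suppose that $\chi(a)$ is definable. There are $\mu\in(0,\frac12]$ and a scalar $HT$-statement with value $N_\delta(x,y)$ such that, at every point $x=\chi(t)$, $y=\chi(\delta t)$,
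\[
N_\delta=y,\qquad\partial_yN_\delta=1-\mu,\qquad|\partial_xN_\delta|\le\mu\delta(1+t^2).
\]
\end{lem}
\begin{proof}
Write $a=\tan\varphi$ with $|\varphi|<\pi/4$, and put $c=\cos\varphi$, $s=\sin\varphi$. With $V=T^2H$,
\[
R:=\begin{pmatrix}c&-s\\s&c\end{pmatrix}=e^{-i\varphi}\,V\diag(1,\chi(a))V^\dagger .
\]
Define $N_\delta=\bra0R\diag(1,y)H\diag(x,1)R\diag(1,y)H\ket0$. The two factors $e^{-i\varphi}$ multiply to the definable phase $\overline{\chi(a)}$, so this is the value of an $HT$-statement. Expanding gives
\[
N_\delta=\tfrac12\bigl[x(c-sy)^2+(c+sy)(s+cy)\bigr]=y+\tfrac12(c-sy)\bigl[x(c-sy)-(cy-s)\bigr].
\]
For $y=\chi(\delta t)$ we have $(y-a)/(1-ay)=\chi(t)$, so the last bracket vanishes at the given point. There, $\partial_yN_\delta=1-\frac12(c-sy)(sx+c)=1-\mu$ with $\mu=\frac12(c^2-s^2)$, and
\[
|\partial_xN_\delta|=\tfrac12|c-sy|^2=\mu\,\frac{|1-ay|^2}{1-a^2}=\mu\,\frac{\delta(1+t^2)}{1+\delta^2t^2}.\qedhere
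\]
\end{proof}

Substitute programs for the inputs $x,x'$ and declare a single procedure with value $y$. In both lemmas the indicated $y$ is then an attracting fixed point. Under the hypotheses of the respective lemma, Theorem~\ref{thm:sum}(c) gives
\begin{equation}\label{eq:closure}
\chi(t)\text{ definable}\quad\Longrightarrow\quad\chi\bigl(h(\chi(t))\bigr)\text{ and }\chi(\delta t)\text{ definable}.
\end{equation}

\begin{lem}\label{lem:rat}
The phase $\chi(t)$ is definable for every rational $t$. Hence Lemma~\ref{lem:N} applies to every rational $\delta>0$.
\end{lem}
\begin{proof}
Constant polynomials $h$ in~\eqref{eq:closure} give all dyadic $t\in[-1,1]$. We may therefore multiply $t$ by any element of the group generated by the numbers $(1-a)/(1+a)$ with $a\in(-1,1)$ dyadic.

If $k>1$ is odd and $2^m<k<2^{m+1}$, then $l=2^{m+1}-k$ is a smaller positive odd integer. The ratio $k/l$ is the generator with $a=(l-k)/2^{m+1}$. By induction the group contains all positive odd integers. This covers every rational with odd numerator. The other nonzero rationals follow from $\chi(1/t)=-\overline{\chi(t)}$.
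\end{proof}

\begin{prop}\label{prop:phase}
Every algebraic number of modulus one is definable.
\end{prop}
\begin{proof}
The phase $-1$ is definable. Any other is $\chi(\alpha)$ for a real algebraic $\alpha$. Let $K=\mathbb Q(\alpha)$ have degree $n$.

\emph{Interpolation.} Suppose that $\beta$ generates $K$ and $\gamma\in K$. There is a unique $g\in\mathbb Q[t]$ of degree less than $n$ with $g(\beta)=(1+\beta^2)^n\gamma$. For $x=\chi(t)$,
\[
\frac t{1+t^2}=\frac{\im x}2,\qquad\frac1{1+t^2}=\frac{1+\re x}2 .
\]
So $g(t)/(1+t^2)^n$ is a trigonometric polynomial $h_{\beta,\gamma}(x)$ of degree at most $n$. Its coefficients are rational and linear in $g$, and $h_{\beta,\gamma}(\chi(\beta))=\gamma$.

If $C\ge\max(1,\|h_{\beta,\gamma}\|_1)$, there is a rational $L\in[C,2C]$ such that Lemma~\ref{lem:G} applies to $h_{\beta,\gamma}/L$. It suffices to take a suitable power of $2$ divided by a common denominator of the coefficients.

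\emph{Choice of parameters.} For each rational $\delta\in(0,1)$, choose $\beta\in\alpha+\mathbb Q$ with $|\beta|\le\delta$, and put
\[
\gamma=\frac{(1-\delta)\beta}{\delta+\beta^2}.
\]
Then $|\gamma|\le1$ and $(\beta+\gamma)/(1-\beta\gamma)=\beta/\delta$. The latter says that $\chi(\beta)\chi(\gamma)=\chi(\beta/\delta)$.

Let $\sigma$ range over the $n$ embeddings of $K$ in $\mathbb C$. As $\delta\to0$, the nodes $\sigma(\beta)$ converge to the distinct points $\sigma(\alpha)-\alpha$. When $\sigma$ is not the inclusion, $\sigma(\gamma)$ converges to $1/(\sigma(\alpha)-\alpha)$. All the values $g(\sigma(\beta))=(1+\sigma(\beta)^2)^n\sigma(\gamma)$ therefore stay bounded. By Lagrange interpolation, so do the coefficients of $g$.

Thus $h=h_{\beta,\gamma}$ satisfies $\|h\|_1\le C$ for all small $\delta$, with $C\ge1$ independent of $\delta$. Fix such a $\delta$ with $2\delta(1+40nC)<1$, and choose $L$ as above.

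\emph{The recursive system.} Declare six scalar procedures, with values $x,y,w,x',y',w'$. The first three bodies are given by
\[
x=N_\delta(xw,x),\qquad y=G_{h/L}(x,x',y),\qquad w=N_L(y,w).
\]
The other three are obtained by exchanging primed and unprimed names and replacing $T$ with $T^7$. By Lemmas~\ref{lem:G} and~\ref{lem:N}, the values
\[
x=\chi(\beta),\qquad y=\chi(\gamma/L),\qquad w=\chi(\gamma),
\]
together with their conjugates, form a fixed point.

Consider the weighted maximum norm whose unit ball has radii $1$, $9n$ and $20nL$ in the coordinates $x$, $y$ and $w$, and likewise in the primed coordinates. Let $\mu,\mu'$ be the constants of $N_\delta,N_L$. Since $|\beta/\delta|\le1$ and $|\gamma/L|\le1$, the derivative sends this ball to vectors whose coordinates are bounded by
\begin{align*}
x:&\quad(1-\mu)+2\mu\delta(1+20nL)<1,\\
y:&\quad\tfrac12\cdot9n+4n<9n,\\
w:&\quad(1-\mu')\,20nL+2\mu'L\cdot9n<20nL .
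\end{align*}
The same bounds hold for the primed coordinates. The fixed point is attracting, so $\chi(\beta)$ is definable by Theorem~\ref{thm:sum}(c).

Finally, apply~\eqref{eq:closure} to $h_{\beta,\alpha}/L'$ for a suitable rational $L'$. This gives $\chi(\alpha/L')$, and scaling by $L'$ gives $\chi(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By Lemma~\ref{lem:def}, the denotation of an $HT$-program is a single point defined with algebraic parameters. It is therefore algebraic.

Conversely, let $(\C,F)$ be algebraic. By~\cite[\S5.1]{bpp}, every coherent quantum operation is denoted by a block-free program whose gates are $H$ and global phases $\lambda_1I,\dots,\lambda_kI$. Fix such a program for $(\C,F)$ and let its phases vary. The set of tuples of phases for which it denotes $(\C,F)$ is nonempty. By Lemma~\ref{lem:def} and Tarski's theorem, this set contains an algebraic tuple. Replace each phase gate by the corresponding scalar program from Proposition~\ref{prop:phase}, with fresh variables. The frame property and compositionality show that the denotation is unchanged.
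\end{proof}

\section{Adequacy}

\begin{thm}[Adequacy]\label{thm:adeq}
Every series evaluated by Rule~(R) has absolutely summable coefficients. For every program $S$ with $\sem S=(\C,F)$,
\[
\C=\sum_rK_S(r)(\cdot)K_S(r)^\dagger\qquad\text{and}\qquad F=K_S(\emptyset).
\]
In particular, $S$ terminates on a unit vector $\ket\psi$ with probability $\operatorname{Tr}\C(\ket\psi\bra\psi)$.
\end{thm}

Say that a family of matrices indexed by records \emph{represents} $(\C,F)$ if it satisfies these two equations.

\begin{lem}\label{lem:rep}
Suppose that the theorem holds for the blocks occurring in $S$. Then $E^\kappa_S(\emptyset)=\Phi_S(\kappa(\emptyset))$ for every $\kappa$. If each $\kappa_X$ represents $\eta_X$, then $E_S^\kappa$ represents $\sem S\eta$.
\end{lem}
\begin{proof}
We use induction on $S$. At the empty record, the equations for $E$ are the clauses for transformation matrices. This proves the first claim.

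For the second, atomic statements and calls are immediate, and blocks are covered by the hypothesis. For sequences, measurements and loops, a record determines its constituent records uniquely. Summing over the constituents gives the corresponding composite, sum or series. The rearrangements are valid because all terms are completely positive.

For $\tb{qcase}$, the empty record contributes the block matrix $(F_j\rho_{jk}F_k^\dagger)_{j,k}$. The records $kr$ with $r\ne\emptyset$ add $\C_k(\rho_{kk})-F_k\rho_{kk}F_k^\dagger$ to the $k$th diagonal block. The total is the denotational clause.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adeq}]
By Lemma~\ref{lem:rep} and induction on nesting depth, it suffices to treat $\rec DS$, assuming the theorem for the blocks inside it.

\emph{Convergence.} By Lemmas~\ref{lem:E}(c) and~\ref{lem:rep}, the tuple $f(z)=(K^D_{S_X}(\emptyset;z))_X$ satisfies $f=\Phi_D(zf)$. By Theorem~\ref{thm:sum}, its coefficients are absolutely summable and $f(1)=F^D$.

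Series with absolutely summable coefficients form an algebra, on which evaluation at $1$ is a homomorphism. By Lemma~\ref{lem:E}(a,c) and induction on the height of $r$, every $K^D_{S_X}(r;z)$ has entries in this algebra. The same then holds for every $K^D_S(r;z)$. Putting $\kappa_X(r)=K^D_{S_X}(r;1)$, we obtain
\begin{equation}\label{eq:kappa}
\kappa(\emptyset)=F^D,\qquad\kappa_X=E^\kappa_{S_X},\qquad K^D_S(r;1)=E^\kappa_S(r).
\end{equation}

\emph{Identification of the limit.} Let $\kappa^0$ equal $F^D$ at the empty record and $0$ elsewhere, and put $\kappa_X^{m+1}=E^{\kappa^m}_{S_X}$. By Lemma~\ref{lem:rep}, $\kappa^m$ represents the valuation $\eta^m$ of~\eqref{eq:chain}.

By~\eqref{eq:kappa} and induction on $m$, Lemma~\ref{lem:E}(b) gives $\kappa^m\preceq\kappa$. In the same way, Lemma~\ref{lem:E}(a) shows that $\kappa^m$ and $\kappa$ agree on all records of height at most $m$. So the first component of $\eta^m_X$ is a subsum of $\sum_r\kappa_X(r)(\cdot)\kappa_X(r)^\dagger$ that contains all terms of height at most $m$.

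Letting $m\to\infty$ shows that $\kappa$ represents $\eta^D$. By~\eqref{eq:kappa} and Lemma~\ref{lem:rep}, the family $K^D_S(\cdot\,;1)$ represents $\sem S\eta^D$.
\end{proof}

\section{Full Abstraction}\label{sec:fa}

\subsection{Observational Equivalence}

A \emph{context} is a program of type $\emptyset\triangleright\emptyset$ with one hole. The hole may occur anywhere, including in the body of a procedure.

Let $S$ and $S'$ have the same judgment $\Theta\mid\Gamma\vdash-\triangleright\Delta$. A context $C$ is \emph{compatible} with them if the following conditions hold:
\begin{itemize}
\item the procedures in $\Theta$ are visible at the hole;
\item the hole has type $\Gamma,\Sigma\triangleright\Delta,\Sigma$, with $\Sigma$ disjoint from $\Var(S)\cup\Var(S')$;
\item $C[S]$ and $C[S']$ are well formed.
\end{itemize}
We write $S\approx S'$ if $C[S]$ and $C[S']$ have equal probabilities of termination for every compatible $C$.

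\subsection{Main Result}

\begin{thm}[Full abstraction]\label{thm:fa}
We have $S\approx S'$ if and only if $\sem S\eta=\sem{S'}\eta$ for every valuation $\eta$. If $S$ and $S'$ are programs, or if their gates have algebraic entries, then $HT$-contexts induce the same equivalence.
\end{thm}
\begin{proof}
Suppose that the denotations agree. By the frame property, they agree at the type of the hole. Compositionality gives $\sem{C[S]}=\sem{C[S']}$, and Theorem~\ref{thm:adeq} gives equal probabilities of termination.

Conversely, suppose that $\sem S\eta=(\C,F)$ differs from $\sem{S'}\eta=(\C',F')$. By the universality theorem of~\cite{bpp}, each $\eta_X$ is the denotation of a program $Q_X$. The declarations $D=(X\Leftarrow Q_X)_X$ satisfy $\eta^D=\eta$, and we enclose each context below in $\rec D{-}$. If the gates are algebraic, Lemma~\ref{lem:def} lets us choose $\eta$ algebraic, so the $Q_X$ can be $HT$-programs. If $\Theta=\emptyset$, no declarations are needed.

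For algebraic unit vectors $\ket\psi$ and $\ket\phi$, Theorem~\ref{thm:univ} gives $HT$-programs $A_\psi$ and $B_\phi$ denoting $\widehat{\ket\psi}$ and $\widehat{\bra\phi}$. Put $C_0=A_\psi;[\cdot];B_\phi$. Then
\[
\sem{C_0[S]}\eta=(p,x):=\bigl(\bra\phi\C(\ket\psi\bra\psi)\ket\phi,\ \bra\phi F\ket\psi\bigr).
\]
Define $(p',x')$ in the same way from $S'$. Algebraic unit vectors are dense in the unit sphere, so we can arrange that $(p,x)\ne(p',x')$. If $p\ne p'$, then $C_0$ separates the statements.

Otherwise, choose $u\in\{1,i\}$ with $\re(\bar ux)\ne\re(\bar ux')$. Let $Q_u$ be a scalar $HT$-program with value $u$. For a fresh qubit $\q$, let $A_+$ and $B_+$ prepare and test the state $H\ket0_\q$. The context
\[
A_+;\ \tb{qcase}\ \q\ (Q_u,C_0);\ B_+
\]
terminates with probability $(1+p+2\re(\bar ux))/4$ when filled with $S$. This differs from the probability obtained with $S'$.
\end{proof}

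\begin{cor}\label{cor:dec}
Observational equivalence is decidable for statements whose gates have algebraic entries.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:fa}, Lemma~\ref{lem:def} and Tarski's theorem.
\end{proof}

\section{Physical Interpretation and Design Choices}\label{sec:design}

Paths of different lengths interfere in our semantics. The running time is thus assumed to leave no trace, as in the steady-state optical reading of coherent loops~\cite{am,ks}. For a large class of blocks, the same denotation is obtained by bounding the recursion depth. Let $\xi^0_X=(0,0)$ and $\xi^{m+1}_X=\sem{S_X}\xi^m$, so that $\xi^m$ describes the procedures when calls beyond depth $m$ diverge.

\begin{prop}
If $F^D$ is attracting and every $\eta^D_X$ is trace-preserving, then $\xi^m\to\eta^D$.
\end{prop}
\begin{proof}
The iterates of $\Phi_D$ converge to $F^D$ on a neighbourhood of $F^D$, which meets the open unit ball. They are uniformly bounded on that ball, so Vitali's theorem gives $\Phi_D^m(0)\to F^D$.

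By Lemma~\ref{lem:rep}, $\xi^m$ is represented by $\lambda^m$, where $\lambda^0=0$ and $\lambda_X^{m+1}=E^{\lambda^m}_{S_X}$. By Lemma~\ref{lem:E}(a) and induction on height, $\lambda^m(r)\to\kappa(r)$ for each $r$, with $\kappa$ as in~\eqref{eq:kappa}. In the Hilbert--Schmidt norm, trace preservation gives
\[
\sum_r\|\lambda^m_X(r)\|^2\le2^{|\Gamma_X|}=\sum_r\|\kappa_X(r)\|^2 .
\]
Hence $\lambda^m_X\to\kappa_X$ in $\ell^2$, and the represented operations converge.
\end{proof}

This applies to each block constructed in Section~\ref{sec:univ}. For general blocks, however, bounded depth does not define a semantics. In the rest of this section, $W(x)=H\diag(1,x)H$.

\begin{exa}[Unfoldings may oscillate]
Take two scalar procedures with equations
\[
x=1,\qquad y=\bra0W(x)\diag(-y,1)W(x)\ket0=\tfrac14\bigl((1-x)^2-y(1+x)^2\bigr).
\]
At depth $m\ge1$ the second value is $(-1)^{m-1}/4$. The path sum gives the only solution, $y=0$.
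\end{exa}

Two further design choices are explained by the scalar statement with value
\[
\Psi(x,y)=\bra0W(y)\diag(1,-x)W(y)\ket0=y+\tfrac14(1-x)(1-y)^2 .
\]
When $x=1$, the $\tb{qcase}$ clause shows that it returns the denotation $(p,y)$ of its second argument unchanged.

\begin{exa}[Each block counts its own calls]
Declare $y=\Psi(x,y)$, where $x$ is supplied by a program. With $\tb{skip}$, the path sum solves $f=zf$, so $y=0$. Now use $\rec{X\Leftarrow\tb{skip}}X$ instead. If its call were counted with the outer variable $z$, the path sum would solve $f=\Psi(z,zf)$, that is, $4f=(1-zf)^2$. This gives $y=3-2\sqrt2$. A single global count would therefore distinguish $\tb{skip}$ from a call to $\tb{skip}$.

The same computation shows a limitation of our semantics. When the recursion equations have several solutions, merging two blocks can change which one is selected.
\end{exa}

\begin{prop}\label{prop:open}
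Suppose that blocks could call procedures of enclosing blocks. No interpretation that keeps the clauses for the other constructs can assign to every $\rec{Y\Leftarrow S}Y$ a fixed point of $\eta_Y\mapsto\sem S(\eta,\eta_Y)$ that depends only on this map.
\end{prop}
\begin{proof}
Let $y_0$ be the value of the fixed point assigned to the identity map. For $\sigma=\pm1$, take an inner block with equation $y=\sigma\Psi(x,\sigma y)$ and an outer block with equation $x=\sigma y$. If $x\ne1$, the inner equation forces $y=\sigma$, and hence $x=1$. So $x=1$, the inner map is the identity, and $\sigma y_0=1$. This cannot hold for both signs.
\end{proof}

\section{Conclusion}

Coherent quantum operations remain adequate and fully abstract when measured loops are extended to arbitrary recursive procedures under quantum control. With this recursion, the gates $H$ and $T$ define exactly the algebraic operations, and equivalence is decidable. We leave open the complexity of the decision problem and the extension to higher-order procedures.

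\end{document}
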